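\documentclass[10pt]{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\s}{\sigma}
\newcommand{\bs}{\bar\sigma}
\newcommand{\e}{\varepsilon}
\newcommand{\n}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\dd}{\,\mathrm{d}}
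\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\uF}{u_{\mathrm F}}
\newcommand{\ave}[1]{\langle #1\rangle}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title[Geometric control and uniform hypocoercivity]{Geometric control and uniform hypocoercivity of the Fokker-Planck-Alignment equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shvydkoy proved that solutions of the Fokker-Planck-Alignment equation with mollified Favre averaging relax exponentially, provided the flock stays hydrodynamically dense. We ask when this assumption can be dropped with constants that do not depend on the data. If the self-convolution of the kernel satisfies the geometric control condition, then the relative entropy of every classical solution obeys $\cH(t)\leq Ce^{-c\min\{\s,1\}t}\cH(0)$. Here $C,c$ depend only on the kernel, and the order in the noise $\s$ is optimal. The condition holds for every kernel in dimension one. For monotone kernels in dimension three and higher we show that it is also necessary: when it fails, there are smooth solutions that keep almost all of their entropy for any prescribed time. For arbitrary local kernels we prove global well-posedness for data with Gaussian tails, and relaxation at a data-independent rate after an explicit delay.
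\end{abstract}

\maketitle

\section{Background and Motivation}

Agents who respond only to their neighbors may nevertheless end up moving as a single flock. This note is about how long that takes, and whether the time can be bounded without knowing how the agents start out.

In the Cucker-Smale and Motsch-Tadmor systems \cite{CS,MT} alignment is guaranteed by communication at long range. With short-range communication on a torus there are locked states, in which agents travel along geodesics and never meet. Noise breaks such states up, so one expects the noisy kinetic model to relax to a Maxwellian from any data. We study the model introduced by Shvydkoy in \cite{S-hypo},
\begin{equation}\label{e:FPA}
\p_t f+v\cdot\n_x f=\s\Delta_v f+\n_v\cdot((v-u_{\phi,\rho})f),\qquad x\in\T^n=\R^n/\Z^n,\quad v\in\R^n .
\end{equation}
Here $\rho=\int f\dd v$ and $\rho u=\int vf\dd v$. With the notation $g_\phi=g*\phi$, the averaged velocity is
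\[
u_{\phi,\rho}=(\uF)_\phi,\qquad \uF=\frac{(\rho u)_\phi}{\rho_\phi}.
\]
The kernel $\phi\in C^\infty(\T^n)$ is always assumed to be even and to satisfy
\begin{equation}\label{e:kernel}
\int_{\T^n}\phi\dd x=1,\qquad \phi(x)\geq c_0\mathbf 1_{|x|<r_0}.
\end{equation}
Other periods reduce to this one by scaling. Mass and momentum are conserved, and we normalize them to $1$ and $0$. The equilibrium and the relative entropy are then
\[
\mu=(2\pi\s)^{-n/2}e^{-|v|^2/2\s},\qquad \cH=\s\int f\log\frac f\mu\dd v\dd x.
\]

For related models, relaxation of small perturbations of $\mu$ was proved by Duan, Fornasier and Toscani \cite{DFT} and by Choi \cite{Choi}. The first result for large data is \cite[Theorem 2.2]{S-hypo}. It gives exponential relaxation for \eqref{e:FPA} if the flock is \emph{uniformly hydrodynamically dense}, that is,
\begin{equation}\label{e:dense}
\inf_{t>0,\ x\in\T^n}\int_{|x-y|<r}\rho(t,y)\dd y\geq\delta\qquad\text{for some } r<r_0,\ \delta>0.
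\end{equation}
This is an assumption on the whole future of the solution, and it is removed there for all data only when $\min\phi>0$. Later, Shvydkoy \cite{S-EA,S-weak} derived density from a spread of positivity. He obtained unconditional relaxation, with constants depending on the data, for the Cucker-Smale protocol and more generally for symmetric local protocols that map $L^2(\rho)$ to $L^\infty$ uniformly. As noted in \cite{S-EA}, this leaves out \eqref{e:FPA} with a local kernel, unless a uniform bound on $u$ is assumed.

The strongest statement one could hope for is the one that holds for the linear Fokker-Planck equation:
\begin{equation}\label{e:uniform}
\cH(t)\leq Ce^{-\lambda t}\,\cH(0)\qquad\text{for all solutions, with $C,\lambda>0$ independent of the solution.}
\end{equation}
We call this \emph{uniform hypocoercivity}. The noise in \eqref{e:FPA} acts everywhere, and it mixes two parallel lanes in a time that does not depend on their speed. So \eqref{e:uniform} looks plausible for every local kernel. We show that this is not the case. What matters is whether the noiseless dynamics admits a locked pair of agents.

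\section{Main results}

As in \cite{S-hypo}, a \emph{classical solution} is a non-negative solution $f\in L^\infty_{\rm loc}([0,T);H^k_s)$ with $\rho_\phi>0$. Here $H^k_s$ is the Sobolev space with weight $(1+|v|^2)^{s/2}$, and $k,s$ are large. We write
\[
E=\int|v|^2f\dd v\dd x,\qquad \bs=\min\{\s,1\},\qquad \Phi=\phi*\phi .
\]
Agents at $x$ and $y$ interact exactly when $\Phi(x-y)>0$.

\begin{definition}
The kernel satisfies the \emph{geometric control condition} (GCC) if every ray $\{x+te:t\geq0\}$, with $x\in\T^n$ and $|e|=1$, meets the set $\{\Phi>0\}$.
\end{definition}

The name comes from control of waves \cite{BLR}. Conditions of this type govern linear kinetic equations whose collisions vanish in part of the domain, see \cite{BS,HKL,DHHM}. Here the condition concerns the relative position of two agents. If $n=1$, it holds for every kernel.

\begin{theorem}\label{t:main}
Suppose that $\phi$ satisfies the GCC. There are $C,c>0$, depending only on $n$ and $\phi$, such that for every $\s>0$ every global classical solution of \eqref{e:FPA} satisfies
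\begin{align}
\cH(t)&\leq Ce^{-c\bs t}\,\cH(0),\label{e:mainH}\\
\|f(t)-\mu\|_{L^1}&\leq C\Big(1+\frac{E(0)}\s\Big)^{\bs}e^{-c\bs t}.\label{e:mainL1}
\end{align}
Without the GCC, the same bounds hold for solutions satisfying \eqref{e:dense}, with $C,c$ depending also on $r,\delta$.
\end{theorem}

Thus the distance to $\mu$ is below $\e\leq\frac12$ after a time of order $\log(1+E(0)/\s)+\bs^{-1}\log(1/\e)$. The spatially homogeneous Gaussians of variance $\s+(\Theta-\s)e^{-2t}$ solve \eqref{e:FPA}. They show that the first term is needed, and that the rate cannot exceed order one. The order of the rate for small $\s$ is optimal as well.

\begin{proposition}\label{p:opt}
There are $c,\delta>0$, depending only on $n,\phi$, with the following property. For each $\s\leq1$ there is a global classical solution with $E(0)=n\s$ and $\cH(0)\leq\s$, which satisfies \eqref{e:dense} with $r=r_0/2$, and for which $\|f(t)-\mu\|_{L^1}\geq c$ whenever $t\leq c/\s$.
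\end{proposition}

In particular, the factor $\s^{1/2}$ in the rate stated in \cite[Theorem 2.2]{S-hypo} has to be replaced by $\s$.

Our second result is a converse. We call $\phi$ \emph{monotone} if it is invariant under permutations and sign changes of the coordinates, and non-increasing in each $x_k\in[0,\frac12]$.

\begin{theorem}\label{t:trap}
Let $n\geq3$, and let $\phi$ be a monotone kernel that violates the GCC. For every $\s,T,\e>0$ there is a global classical solution, with smooth initial datum having Gaussian tails, such that $\cH(0)>0$ and
\[
\cH(T)\geq(1-\e)\,\cH(0).
\]
\end{theorem}

\begin{corollary}\label{c:iff}
Let $n\neq2$, $\s>0$, and let $\phi$ be monotone. Then \eqref{e:uniform} holds if and only if the GCC holds, and this is the case if and only if $\Phi(\frac12,\dots,\frac12,0)>0$.
\end{corollary}

For a radial non-increasing kernel that is positive exactly on a ball of radius $r\leq\frac12$, the criterion reads $4r>\sqrt{n-1}$. When it fails, some dependence on the data is unavoidable. Our last result shows that, for any kernel, this dependence can be confined to the prefactor.

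\begin{theorem}\label{t:all}
Let $\phi$ be any kernel as in \eqref{e:kernel}, and let $\s>0$.
\begin{itemize}
\item[(i)] If $f_0\in H^k_s$, $(\rho_0)_\phi>0$ and $\int e^{a|v|^2}f_0<\infty$ for some $a>0$, then \eqref{e:FPA} has a unique global classical solution.
\item[(ii)] Every global classical solution satisfies $\cH(t)\leq C\exp\big(\cH(0)/\s-c\bs t\big)\cH(0)$, where $C,c>0$ depend only on $n,\phi$.
\end{itemize}
\end{theorem}

We do not know whether the GCC is necessary when $n=2$ or when $\phi$ is not monotone. We also do not claim that the prefactor in (ii) is optimal.

Let us describe the proofs. The starting point for Theorem~\ref{t:main} is that the entropy dissipation controls $\n u_{\phi,\rho}$ in $L^2(\rho)$, with no lower bound on the density. Through an integration by parts formula of F.-Y.~Wang \cite{W-ibp}, the dissipation then controls the Fisher information of $\rho$. Hence a flock that dissipates little is dense, and for a dense flock we can use hypercontractivity of the linear equation. This argument removes only a bounded amount of entropy per unit time. Large entropies are handled by a two-particle corrector in the spirit of Dietert and Shvydkoy \cite{DS}, and only this step uses the GCC.

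For Theorem~\ref{t:trap} we have to keep two lanes apart in spite of the noise. We add fast beams of negligible mass, which create a rapidly oscillating saddle-shaped force around each lane. Such a force confines, by the mechanism of Kapitza's pendulum \cite[\S30]{LL} and the Paul trap \cite{Paul}. The difficulty is that the beams feel the force they create. A glide symmetry and the use of many frequencies make this feedback negligible.

Sections \ref{s:ee} and \ref{s:hypo} contain the decay estimates, Section~\ref{s:trap} contains the construction, and Theorem~\ref{t:all}(i) is proved in the Appendix.

\section{Entropy and Energy}\label{s:ee}

In this section and the next, constants depend only on $n$ and $\phi$ unless stated otherwise. We abbreviate $b=u_{\phi,\rho}$. For a classical solution, $b$ and all its $x$-derivatives are locally bounded in time. Hence $f(t)$ is the law of the diffusion
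\begin{equation}\label{e:SDE}
\dd X=V\dd t,\qquad \dd V=(b(t,X)-V)\dd t+\sqrt{2\s}\dd B .
\end{equation}
We use the energies and the partial Fisher information
\[
\cE=\int\rho|u|^2\dd x,\qquad \cE_\phi=\int\rho_\phi|\uF|^2\dd x,\qquad \cI(w)=\int\frac{|\s\n_vf+(v-w)f|^2}{f}\dd v\dd x .
\]
Jensen's inequality gives $\int\rho|b|^2\leq\cE_\phi\leq\cE\leq E$. Also $\ddt E=2n\s-2(E-\cE_\phi)\leq2n\s$. The entropy law \cite[Lemma 3.2]{S-hypo} states that
\[
\ddt\cH=-\cD,\qquad \cD=\cI(0)-\cE_\phi=\cI(b)+\cE_\phi-\int\rho|b|^2 .
\]
We measure alignment by $\cA=\cE-\cE_\phi$, which differs from the quantity so denoted in \cite{S-hypo}. Expanding the square gives $\cI(0)=\cI(u)+\cE=\s^2\int|\n_vf|^2/f-2n\s+E$. Therefore
\begin{equation}\label{e:D}
\cD=\cI(u)+\cA,\qquad \cI(b)\leq\cD,\qquad E-\cE_\phi\leq\cD+2n\s .
\end{equation}

We will use the variational formula $\cH/\s=\sup_g\big(\int gf-\log\int e^g\dd\mu\big)$, in which it suffices to take bounded $g$. The choice $g=|v|^2/4\s$ gives
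\begin{equation}\label{e:EH}
E\leq4\cH+C\s .
\end{equation}
The entropy $\cH$ is the sum of $\frac12\cE$, of $\s\int\rho\log\rho$, and of the entropy relative to the local Maxwellian $\rho(x)\mu(v-u(x))$. So the log-Sobolev inequalities for the Gaussian \cite{Gross} and for the torus give
\begin{equation}\label{e:split}
\cH\leq\tfrac12\cD+\tfrac12\cE+C\s I(\rho),\qquad I(\rho)=\int\frac{|\n\rho|^2}{\rho}\dd x .
\end{equation}

Finally, $b(x)=\int\phi_\rho(x,y)u(y)\rho(y)\dd y$, where
\[
\phi_\rho(x,y)=\int\frac{\phi(x-z)\phi(y-z)}{\rho_\phi(z)}\dd z\geq\frac{\Phi(x-y)}{\|\phi\|_\infty},\qquad \int\phi_\rho(x,y)\rho(y)\dd y=1 .
\]
Since $\cE_\phi=\int\rho\, u\cdot b$, symmetrization gives
\begin{equation}\label{e:pairs}
\begin{split}
\cA&\geq c\iint\Phi(x-y)|u(x)-u(y)|^2\rho(x)\rho(y),\\
E-\cE_\phi&\geq c\iint\Phi(x-y)|v-w|^2f(x,v)f(y,w).
\end{split}
\end{equation}

\begin{lemma}\label{l:grad}
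We have $\int\rho|\n b|^2\dd x\leq C\cA$.
\end{lemma}
\begin{proof}
Since $\phi\geq0$, Taylor's formula gives Glaeser's inequality $|\n\phi|^2\leq2\|\n^2\phi\|_\infty\phi$. As $\int\n\phi=0$, for any $w\in\R^n$ we have
\begin{equation}\label{e:gradpt}
|\n b(x)|^2=\Big|\int(\uF(z)-w)\otimes\n\phi(x-z)\dd z\Big|^2\leq C\int\phi(x-z)|\uF(z)-w|^2\dd z .
\end{equation}
Take $w=u(x)$ and integrate against $\rho$. The double integral equals $\cE_\phi-2\cE_\phi+\cE=\cA$.
\end{proof}

The next lemma is a variant of the spectral gap estimates in \cite{S-hypo,S-EA}.

\begin{lemma}\label{l:gap}
If every ball of radius $r<r_0$ has $\rho$-mass at least $\delta$, then $\cE\leq C(r,\delta)\cA$.
\end{lemma}
\begin{proof}
Cover $\T^n$ by balls $B_i$ of radius $r$, centered on a finite grid of mesh at most $r_0-r$. Let $u_i$ be the $\rho$-mean of $u$ over $B_i$. The function $\Phi$ is bounded below on $\{|x|\leq r+r_0\}$. So by \eqref{e:pairs}, the integral of $|u(x)-u(y)|^2\rho(x)\rho(y)$ over $B_i\times B_j$ is at most $C\cA$ for equal or adjacent balls. It follows that $\int_{B_i}\rho|u-u_i|^2\leq C\cA$, and $|u_i-u_j|^2\leq C\cA$ for adjacent balls. Chaining gives $\int\rho|u-u_1|^2\leq C\cA$. Since the momentum vanishes, this integral is at least $\cE$.
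\end{proof}

\section{Hypocoercivity}\label{s:hypo}

We estimate $\cH(T)$ in terms of the entropy lost on $[0,T]$,
\[
\Delta_T=\cH(0)-\cH(T)=\int_0^T\cD\dd t .
\]
The equation is autonomous, so each estimate applies on any interval of length $T$. We begin with the density.

\begin{lemma}\label{l:fisher}
For $T\geq\frac12$ we have $\s I(\rho(T))\leq C/T+C\Delta_T$.
\end{lemma}
\begin{proof}
We follow the coupling argument of \cite{W-ibp}. Let $\xi(t)=3(t/T)^2-2(t/T)^3$ and $|e|=1$. The process $(X+\e\xi e,V+\e\dot\xi e)$ starts at $(X_0,V_0)$ and ends at $(X_T+\e e,V_T)$. It solves \eqref{e:SDE} with $B$ replaced by $B+\int_0^t\gamma_\e$, where
\[
\sqrt{2\s}\,\gamma_\e=\e(\ddot\xi+\dot\xi)e-b(t,X+\e\xi e)+b(t,X).
\]
The drift $\gamma_\e$ is bounded. By Girsanov's theorem, for smooth $g$,
\[
\E\Big[g(X_T+\e e)\exp\Big(-\int_0^T\gamma_\e\cdot\mathrm dB-\frac12\int_0^T|\gamma_\e|^2\dd t\Big)\Big]=\E g(X_T).
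\]
Differentiating at $\e=0$, we obtain
\begin{equation}\label{e:ibp}
\E\,\p_eg(X_T)=\E[g(X_T)\cM_e],\qquad \cM_e=\frac1{\sqrt{2\s}}\int_0^T\big[(\ddot\xi+\dot\xi)e-\xi\,\p_eb(t,X_t)\big]\cdot\mathrm dB .
\end{equation}
Thus $-\p_e\log\rho(T,X_T)=\E[\cM_e\,|\,X_T]$. By the It\^o isometry and Lemma~\ref{l:grad},
\[
\s\int\frac{|\p_e\rho(T)|^2}{\rho(T)}\leq\s\,\E\cM_e^2\leq\int_0^T(\ddot\xi+\dot\xi)^2\dd t+\int_0^T\!\!\int\rho|\n b|^2\leq\frac CT+C\Delta_T.\qedhere
\]
\end{proof}

Next we compare \eqref{e:FPA} with the linear equation. Hypercontractivity of kinetic semigroups was studied in \cite{W-hyper}. We prove directly the case we need, in order to track $\s$.

\begin{lemma}\label{l:hyper}
There is $C_0$ such that for $T\geq C_0/\bs$,
\begin{equation}\label{e:half}
\cH(T)\leq\frac12\cH(0)+\frac12\int_0^T\cE\dd t .
\end{equation}
Moreover, $\cH(1)\leq C(1+\s+E(0))$.
\end{lemma}
\begin{proof}
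Let $P_t$ be the Markov semigroup of \eqref{e:SDE} with $b=0$, and let $M_t$ be the Ornstein-Uhlenbeck semigroup of its velocity. Norms in this proof are those of $L^p(\mu)$. For the free process, $X_T$ given $X_0,V_0,V_T$ is Gaussian with variance $2\s(T-2\tanh\frac T2)$ in each coordinate. If $T\geq C_0/\bs$ and $C_0\geq3$ is large, its periodized density differs from $1$ by at most $\frac14$. With a bar denoting the $x$-average, this gives
\[
|P_Tg-M_T\bar g|\leq\tfrac14M_T\overline{|g|}.
\]
By Nelson's theorem \cite{Nelson}, $M_t:L^2\to L^4$ is a contraction when $e^{2t}\geq3$, in particular for $t=1$. So for $g$ of mean zero,
\[
\|P_Tg\|_4\leq\big(e^{1-T}+\tfrac14\big)\|g\|_2\leq\tfrac12\|g\|_2=:y .
\]
For a constant $a$ we then get
\[
\|a+P_Tg\|_4^4\leq a^4+6a^2y^2+4|a|y^3+y^4\leq(a^2+4y^2)^2=\|a+g\|_2^4 .
\]
Hence $P_T:L^2\to L^4$ is a contraction.

Condition on the initial point. By Girsanov's theorem, the path law of \eqref{e:SDE} has entropy $\frac1{4\s}\E\int_0^T|b|^2\dd t$ relative to the free path law. So the variational formula gives, for bounded $g$ and any $T>0$,
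\begin{equation}\label{e:dual}
\int gf(T)\leq\int f_0\log P_Te^g+\frac1{4\s}\int_0^T\cE\dd t .
\end{equation}
For $T\geq C_0/\bs$, the same formula gives
\[
\int f_0\log P_Te^g\leq\frac{\cH(0)}{4\s}+\log\|P_Te^g\|_4\leq\frac{\cH(0)}{4\s}+\frac12\log\int e^{2g}\dd\mu .
\]
Multiplying \eqref{e:dual} by $2\s$ and taking the supremum over $g$ proves \eqref{e:half}.

For $T=1$ the periodized density is at most $C\bs^{-n/2}$. By Mehler's formula, the kernel of $M_1$ relative to $\mu$ satisfies $\|M_1(v,\cdot)\|_2\leq Ce^{|v|^2/2\s}$. Therefore $P_1e^g\leq C\bs^{-n/2}e^{|v|^2/2\s}\|e^g\|_2$. Now \eqref{e:dual} yields
\[
\cH(1)\leq C\s+n\s\log(1/\bs)+E(0)+\frac12\int_0^1E\dd t,
\]
and it remains to recall that $E(t)\leq E(0)+2n\s t$.
\end{proof}

\begin{lemma}\label{l:small}
For any kernel there is $C_*\geq1$ such that, with $T_*=C_*/\bs$,
\[
\Delta_{T_*}\geq c\min\{\cH(0),\s\}.
\]
\end{lemma}
\begin{proof}
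We may assume that $\Delta_{T_*}\leq\eta\s$ for a small constant $\eta$. By Lemma~\ref{l:fisher}, for $t\in[T_*/2,T_*]$,
\[
\|\rho(t)-1\|_{L^1}^2\leq C\|\n\rho(t)\|_{L^1}^2\leq CI(\rho(t))\leq C/C_*+C\eta .
\]
Choose $C_*\geq2C_0$ large and $\eta$ small. Then at these times each ball of radius $r_0/2$ has mass at least half its volume, so $\cE\leq C\cD$ by Lemma~\ref{l:gap}. Applying \eqref{e:half} on $[T_*/2,T_*]$ gives $\cH(T_*)\leq\frac12\cH(0)+C\Delta_{T_*}$. This means that $\cH(0)\leq2(C+1)\Delta_{T_*}$.
\end{proof}

It remains to treat entropies much larger than $\s$.

\begin{lemma}\label{l:large}
Under the GCC there is $\vartheta\in(0,1)$ such that for all $T\geq1$,
\begin{equation}\label{e:large}
\cH(T)\leq\vartheta\cH(0)+\s+1/T .
\end{equation}
The same holds under \eqref{e:dense}, with $\vartheta$ depending also on $r,\delta$.
\end{lemma}
\begin{proof}
Average \eqref{e:split} over $[T/2,T]$. Since $\cH$ is non-increasing, Lemma~\ref{l:fisher} gives
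\begin{equation}\label{e:avg}
\cH(T)\leq C\Delta_T+\frac CT+\frac1T\int_0^T\cE\dd t .
\end{equation}
It suffices to deduce that $\cH(T)\leq C_1(\Delta_T+\s+1/T)$, because then \eqref{e:large} holds with $\vartheta=C_1/(1+C_1)$. Under \eqref{e:dense} this follows from Lemma~\ref{l:gap}.

Assume the GCC. By compactness there are $L,\kappa>0$ such that $\frac1L\int_0^L\Phi(x+se)\dd s\geq\kappa$ for all $x$ and all unit vectors $e$. Define
\[
\Psi(x,w)=|w|\int_0^L\Big(1-\frac sL\Big)\Phi\Big(x+s\frac w{|w|}\Big)\dd s .
\]
Then $0\leq\Psi\leq C|w|$ and $|\n_w\Psi|\leq C$. Integration by parts in $s$ gives
\[
w\cdot\n_x\Psi=|w|^2\Big[\frac1L\int_0^L\Phi\Big(x+s\frac w{|w|}\Big)\dd s-\Phi(x)\Big]\geq|w|^2(\kappa-\Phi(x)).
\]
The right-hand side of \eqref{e:FPA} is the $v$-divergence of $\s\n_vf+(v-b)f$. The $L^1$-norm of this flux is at most $\cI(b)^{1/2}\leq\cD^{1/2}$. Using \eqref{e:pairs}, \eqref{e:D} and the zero momentum, we find
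\[
\ddt\iint\Psi(x-y,v-w)f(x,v)f(y,w)\geq2\kappa E-C(\cD+\s)-C\cD^{1/2}.
\]
The double integral lies between $0$ and $CE^{1/2}$. Also $\frac1T\int_0^T\cD^{1/2}\leq(\Delta_T/T)^{1/2}\leq\Delta_T+1/T$. Hence
\[
\frac1T\int_0^TE\dd t\leq\frac CTE(T)^{1/2}+C\Big(\Delta_T+\s+\frac1T\Big)\leq\frac18E(T)+C\Big(\Delta_T+\s+\frac1T\Big).
\]
We insert this into \eqref{e:avg} and absorb $\frac18E(T)$ by means of \eqref{e:EH}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Note that $1/T_*\leq\s$. If $\cH(0)\geq4\s/(1-\vartheta)$, then Lemma~\ref{l:large} gives $\cH(T_*)\leq\frac{1+\vartheta}2\cH(0)$. Otherwise Lemma~\ref{l:small} gives $\Delta_{T_*}\geq c\,\frac{1-\vartheta}4\cH(0)$. So $\cH$ contracts by a fixed factor on every interval of length $C_*/\bs$, which proves \eqref{e:mainH}.

To prove \eqref{e:mainL1}, start from $\cH(1)\leq C(1+\s+E(0))$ and iterate \eqref{e:large} with $T=1$. This gives $\cH(t_1)\leq C(1+\s)$ at a time $t_1\leq C+C\log(1+E(0)/\s)$. Next apply \eqref{e:large} on successive intervals of lengths $\vartheta^{-j/2}$, $j=1,\dots,J$, where $J\geq1$ is the first index with $\vartheta^{J/2}\leq\bs$. These end at a time $t_2\leq t_1+C/\bs$, and
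\[
\cH(t_2)\leq C\vartheta^J(1+\s)+\sum_{j=1}^J\vartheta^{J-j}(\s+\vartheta^{j/2})\leq C(\s+\vartheta^{J/2})\leq C\s .
\]
The Csisz\'ar-Kullback inequality $\|f-\mu\|_{L^1}^2\leq2\cH/\s$ and \eqref{e:mainH} now give
\[
\|f(t)-\mu\|_{L^1}\leq Ce^{-c\bs(t-t_2)}
\]
for $t\geq t_2$ and all small $c$. For $t<t_2$ this bound is trivial. If $c$ is small enough, then $e^{c\bs t_2}\leq C(1+E(0)/\s)^{\bs}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:all}(ii)]
Let $h_j=\cH(jT_*)/\s$. By Lemma~\ref{l:small}, either $h_{j+1}\leq h_j-c$ or $h_{j+1}\leq(1-c)h_j$. In both cases $h_{j+1}e^{h_{j+1}}\leq e^{-c}h_je^{h_j}$. Thus $h_j\leq h_0e^{h_0-cj}$, and the claim follows by monotonicity of $\cH$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:opt}]
Let $f_0=(1+\e\cos2\pi x_1)\mu$, so that $\cH(0)\leq\s\e^2$. The solution is global by Theorem~\ref{t:all}(i), and $\|\rho(t)-1\|_{L^1}\leq\sqrt2\,\e$ for all $t$. Fix $\e$ small in terms of $n,r_0$. Then \eqref{e:dense} holds with $r=r_0/2$, and Lemma~\ref{l:gap} gives $\int_0^\infty\cE\dd t\leq C\s\e^2$. By the continuity equation, $|\ddt\int\rho\cos2\pi x_1|\leq2\pi\cE^{1/2}$. Therefore
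\[
\|f(t)-\mu\|_{L^1}\geq\int\rho(t)\cos2\pi x_1\dd x\geq\e\big(\tfrac12-C\sqrt{\s t}\big).\qedhere
\]
\end{proof}

\section{Locked states in the presence of noise}\label{s:trap}

\begin{lemma}\label{l:mono}
A monotone kernel satisfies the GCC if $\Phi(\frac12,\dots,\frac12,0)>0$. Otherwise $\Phi(\frac12,\dots,\frac12,s)=0$ for all $s$, and the GCC fails.
\end{lemma}
\begin{proof}
Represent points in $[-\frac12,\frac12]^n$, and write $x\preceq y$ if $|x_k|\leq|y_k|$ for all $k$. Suppose that $\Phi(y)>0$ and $x\preceq y$. Then $y=y'+y''$ modulo $\Z^n$, with $\phi(y')\phi(y'')>0$. Since $|x_k|\leq|y_k'|+|y_k''|$, we can write $x=x'+x''$ with $x'\preceq y'$ and $x''\preceq y''$. Hence $\Phi(x)>0$. This gives the second claim. The first follows because every ray contains a point with a vanishing coordinate.
\end{proof}

Corollary~\ref{c:iff} follows from this lemma and Theorems \ref{t:main} and \ref{t:trap}. We turn to the proof of Theorem~\ref{t:trap}.

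The lanes will be parallel to $e_n$, and most of the work takes place in the cross-section $\T^d$, where $d=n-1\geq2$. Let $\psi=\int\phi\dd x_n$ and $h=(\frac12,\dots,\frac12)\in\T^d$. Then $\psi$ is a monotone kernel on $\T^d$. By Lemma~\ref{l:mono}, $\psi*\psi(h)=0$, that is,
\begin{equation}\label{e:disjoint}
\psi(z)\psi(z-h)=0\qquad\text{for all }z .
\end{equation}
Fix $\s,T$ and a small $m>0$. All constants below may depend on them. We will construct solutions on $\T^d$, with kernel $\psi$, in which all the mass except a fraction of about $m$ stays near $0$ and $h$ up to time $T$. There are three large parameters: the speed $W$ of the beams, their frequency $\omega$, and the strength $K$ of the trap. They tend to infinity in this order.

\subsection*{Symmetry and notation}
Let $R=\operatorname{diag}(-1,1,\dots,1)$. Let $\Gamma$ be the group of the four maps $x\mapsto\pm x$ and $x\mapsto h\pm Rx$. An element $\gamma$ acts on velocities by its linear part $\gamma'$, and this action preserves the equation. For a vector field $w$, let $[w]_k(y)$ be the average of $w_k$ over $\{x_k=y\}$. For each $k$, one of $\pm R$ fixes $e_k$. Therefore
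\begin{equation}\label{e:parity}
\text{if } w(\gamma x)=\gamma'w(x)\text{ for all }\gamma\in\Gamma,\text{ then each $[w]_k$ is odd and $\tfrac12$-periodic.}
\end{equation}
Put $\Sigma(z,x)=\frac14\sum_\gamma\psi(z-\gamma x)$. This function is even in $x$, and
\[
\varrho_*(z):=\Sigma(z,0)=\tfrac12\big(\psi(z)+\psi(z-h)\big)
\]
is invariant under permutations and sign changes of the coordinates. Let $\varphi(y)=1+2\sum_{k\geq1}\varphi_k\cos2\pi ky$ be the one-dimensional marginal of $\psi$, and set
\[
\chi(z,y)=\tfrac14\big[\varphi(z-y)-\varphi(z+y)-\varphi(z-y-\tfrac12)+\varphi(z+y-\tfrac12)\big]=2\sum_{k\geq1\text{ odd}}\varphi_k\sin2\pi kz\,\sin2\pi ky .
\]

Let $K$ be a large integer and $N=K^4$. To each $i\in\{1,\dots,(d-1)N\}$ assign one of the coordinate planes $\{1,k\}$, $2\leq k\leq d$, using each plane $N$ times. A \emph{beam} is a triple $\alpha=(i,a,a')$ such that $\{a,a'\}$ is the plane of $i$. So there are two beams for each $i$. We write $i=i(\alpha)$, and the letters $a,a'$ always refer to the beam $\alpha$ at hand. The beam will fly along $e_a$ and carry a profile in the variable $x_{a'}$.

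\subsection*{Fast beams}
Let $G_\alpha>0$. Take random variables $(X,V)(0)\in\R^{2d}$ and $(Y_\alpha,Z_\alpha)(0)\in\R^2$ whose densities are smooth and have Gaussian decay together with their derivatives. Positions are read modulo $1$. Let $f_0^W$ be the $\Gamma$-average of the sum of the following populations.
\begin{itemize}
\item The \emph{core} has mass $1$ and the law of $(X,V)(0)$.
\item The \emph{background} has mass $m$, uniform positions, and centered Gaussian velocities with covariance $W^2\,\mathrm{Id}$.
\item The \emph{beam} $\alpha$ has mass $G_\alpha/W$, and $(x_{a'},v_{a'})$ has the law of $(Y_\alpha,Z_\alpha)(0)$. Independently, the other positions are uniform and the other velocities are $W\zeta$. Here $\zeta$ is Gaussian in $e_{a'}^\perp$ with mean $e_a$ and unit covariance.
\end{itemize}
The equation is homogeneous in $f$, so we do not normalize the mass yet. By Theorem~\ref{t:all}(i) there is a global solution $f^W$, and by uniqueness it is $\Gamma$-invariant. It is the $\Gamma$-average of the sum of the populations, each evolved by \eqref{e:SDE} with the common field $b^W$.

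\begin{lemma}\label{l:W}
Along a sequence $W\to\infty$, the core process converges almost surely, uniformly on $[0,T]$, to the component $(X,V)$ of a solution of
\begin{equation}\label{e:S1}
\begin{aligned}
\dd X&=V\dd t,&\dd V&=(b(t,X)-V)\dd t+\sqrt{2\s}\dd B,\\
\dd Y_\alpha&=Z_\alpha\dd t,&\dd Z_\alpha&=([b]_{a'}(t,Y_\alpha)-Z_\alpha)\dd t+\sqrt{2\s}\dd B_\alpha .
\end{aligned}
\end{equation}
Here
\begin{equation}\label{e:blim}
b=\Big(\frac{j+e^{-t}\sum_\alpha G_\alpha e_a\,\E\chi(z_{a'},Y_\alpha)}{\varrho+m}\Big)_\psi,\qquad \varrho=\E\Sigma(z,X),\qquad j=\frac14\sum_\gamma\E[\gamma'V\psi(z-\gamma X)].
\end{equation}
Moreover, $\rho^W_\psi\to\varrho+m$ uniformly on $[0,T]\times\T^d$.
\end{lemma}
\begin{proof}
\emph{Bounds.} Let $\beta(t)=\int_0^t\|b^W\|_\infty$. Let $mg$ be the background density, and let $mg^0$ be its evolution with zero field. So $g^0(s)$ is a homogeneous centered Gaussian with standard deviation $W_s\geq e^{-T}W$. Since $-b^W\cdot\n_vg^0=W_s^{-2}(b^W\cdot v)g^0$, Duhamel's formula reads
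\begin{equation}\label{e:duh}
\int\Xi\,(g-g^0)(t)\dd v\dd x=\int_0^t\frac1{W_s}\E\big[(b^W(s,X_s)\cdot\zeta)\;\Xi(X_t,V_t)\big]\dd s
\end{equation}
for test functions $\Xi$. In this formula the diffusion \eqref{e:SDE} starts at time $s$ from a uniform position with velocity $W_s\zeta$, and $\zeta$ is a standard Gaussian.

For every particle, $\|V_t-e^{s-t}V_s\|_{L^2(\Prob)}\leq C+\beta(t)$. Hence
\[
\|g-g^0\|_{L^1}\leq C\beta/W,\qquad \|v(g-g^0)\|_{L^1}\leq C\beta(1+\beta/W).
\]
The first absolute velocity moments of the core and of the beams, weighted by their masses, are at most $C(1+\beta)$. So for large $W$, as long as $\beta\leq\sqrt W$, we have $\rho^W_\psi\geq m/2$ and $|(\rho u)^W_\psi|\leq C(1+\beta)$. Thus $\dot\beta\leq C(1+\beta)$. By Gr\"onwall's lemma and continuity, $\beta\leq C$ on $[0,T]$. Consequently $b^W$ is bounded in $L^\infty_tC^k_x$ for every $k$. We pass to a weak-$*$ limit $b$.

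\emph{Trajectories.} Define $X,V,Y_\alpha,Z_\alpha$ by \eqref{e:S1} with this $b$, using the same initial variables and Brownian motions. Along any fixed continuous path, the time integral of $b^W-b$ tends to zero uniformly on $[0,T]$. The convergence of the core follows by Gr\"onwall's lemma, and so does that of $\rho^W_\psi$.

Let $\tau(t)=1-e^{-t}$. Suppose that $k\cdot\zeta$ is a non-degenerate Gaussian, that $c^W(t)$ are uniformly bounded deterministic functions, and that the Lipschitz norms of the processes $U^W(t)$ are bounded in $L^2(\Prob)$. We claim that
\begin{equation}\label{e:osc}
\E\Big|\int_0^tc^W(s)\,U^W(s)\,e^{2\pi iW\tau(s)k\cdot\zeta}\dd s\Big|\to0 .
\end{equation}
Indeed, freeze $U^W$ on the intervals $I$ of a fine partition. The error is bounded by a constant times the mesh. On each $I$, use the Cauchy-Schwarz inequality and
\[
\E\Big|\int_Ic^We^{2\pi iW\tau k\cdot\zeta}\dd s\Big|^2\leq C\iint_{I\times I}e^{-cW^2(s-s')^2}\dd s\dd s'\to0 .
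\]

A beam particle has position $X^W=W\tau(t)\zeta+\tilde X^W$. The velocity of $\tilde X^W$ is bounded by a $W$-independent random variable with all moments finite. Expand $b^W$ in a Fourier series and apply \eqref{e:osc} to the modes $k\notin\Z e_{a'}$. This gives
\[
\E\Big|\int_0^t\big(b^W_{a'}(s,X^W)-[b^W]_{a'}(s,X^W_{a'})\big)\dd s\Big|\to0 .
\]
As for the core, Gr\"onwall's lemma now gives $\E|X^W_{a'}-Y_\alpha|\to0$.

\emph{Momentum.} The $k$-th Fourier coefficient of the momentum of beam $\alpha$ is $G_\alpha e^{-t}\E[\zeta e^{-2\pi ik\cdot X^W}]+O(1/W)$. If $k\notin\Z e_{a'}$, it tends to zero weakly in $t$ by \eqref{e:osc}. If $k=le_{a'}$, it tends to $G_\alpha e^{-t}e_a\E e^{-2\pi ilY_\alpha}$, since $Y_\alpha$ is independent of $\zeta$. Exactly one of $a,a'$ equals $1$, so $R$ acts on $e_a$ and $e_{a'}$ with opposite signs. Averaging over $\Gamma$ and mollifying therefore gives $G_\alpha e^{-t}e_a\E\chi(z_{a'},Y_\alpha)$.

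For the background take $\Xi=ve^{-2\pi ik\cdot x}$ in \eqref{e:duh}, and note that $V_t/W_s=e^{s-t}\zeta+O(1/W)$. For $k\neq0$ and fixed $s$, the integrand tends to zero weakly in $t$, by \eqref{e:osc} with $W_s$ in place of $W$ and the time origin moved to $s$. The integrand is bounded, so its integral in $s$ also tends to zero weakly. The mode $k=0$ vanishes by symmetry.

Thus $(\rho u)^W_\psi$ converges weakly-$*$ to the numerator in \eqref{e:blim}. The denominator converges uniformly, and \eqref{e:blim} follows.
\end{proof}

\subsection*{Averaging}
Fix a vector $\nu=(\nu_i)$ with positive entries that is Diophantine: $|k\cdot\nu|\geq c|k|^{-C}$ for integer $k\neq0$. We set
\[
G_\alpha=\omega\nu_{i(\alpha)}/K,\qquad \theta(t)=\omega\tau(t)\nu,\qquad Y_\alpha=\theta_{i(\alpha)}(t)+\eta_\alpha .
\]
Collect the unknowns in the random vector $q=(X,(\eta_\alpha)_\alpha)$, and let $p=\dot q$. For $\theta\in\T^{(d-1)N}$ define the fields
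\[
J^i=\sum_{i(\alpha)=i}e_a\E\chi(z_{a'},\theta_i+\eta_\alpha),\qquad w^i=\Big(\frac{J^i}{\varrho+m}\Big)_\psi,\qquad b^0=\Big(\frac j{\varrho+m}\Big)_\psi .
\]
They satisfy the hypothesis of \eqref{e:parity} for any random vectors $q,p$. Define $F^i(\theta,q)$ and $L(\theta,q)[p]$, the latter linear in $p$, by their components
\[
F^i_X=w^i(X),\quad F^i_\alpha=[w^i]_{a'}(\theta_{i(\alpha)}+\eta_\alpha),\qquad L_X=b^0(X),\quad L_\alpha=[b^0]_{a'}(\theta_{i(\alpha)}+\eta_\alpha).
\]
With $B$ now denoting all the Brownian motions together, \eqref{e:S1} becomes
\begin{equation}\label{e:S1q}
\dd q=p\dd t,\qquad \dd p=\Big(\frac{\omega e^{-t}}K\sum_i\nu_iF^i+L[p]-p\Big)\dd t+\sqrt{2\s}\dd B .
\end{equation}
By \eqref{e:parity} and the identity $\chi(z,y+\frac12)=-\chi(z,y)$, we have the following rule.
\begin{equation}\label{e:flip}
\text{The shift $\theta_i\mapsto\theta_i+\tfrac12$ reverses the sign of $F^i$, and preserves $L$ and $F^l$ for $l\neq i$.}
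\end{equation}
Write $\ave\cdot$ for the average over $\theta$. By \eqref{e:flip}, $\ave{F^i}=0$. So the force of order $\omega$ does not resonate with the beams. Let $P^i$ be the solution of
\[
\nu\cdot\n_\theta P^i=\nu_iF^i,\qquad \ave{P^i}=0,
\]
given by Fourier series. It also obeys \eqref{e:flip}. For a function $F$ of the random vector $q$, let $DF[p]$ be the derivative of $F(q+sp)$ at $s=0$, including the variation of the expectations inside $F$. Put
\[
P=\frac1K\sum_iP^i,\qquad Q^i=-\ave{DP^i[P^i]} .
\]

Choose $q_0,p_0$ so that $KX(0)$, the $\eta_\alpha(0)$ and $p_0$ are independent standard Gaussians. We start \eqref{e:S1q} from $(q_0,\,p_0+P(0,q_0))$. Each component $P_X$, $P_\alpha$ of $P(0,q_0)$ is a smooth periodic function of the corresponding component of $q_0$. So these data are admissible in Lemma~\ref{l:W}.

\begin{lemma}\label{l:omega}
Fix $K$. As $\omega\to\infty$, the process $q$ converges in $C([0,T];L^2(\Prob))$ to the position component of the solution of
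\begin{equation}\label{e:S2}
\dd q=p\dd t,\qquad \dd p=\Big(\frac1{K^2}\sum_iQ^i+\ave L[p]-p\Big)\dd t+\sqrt{2\s}\dd B,\qquad (q,p)(0)=(q_0,p_0).
\end{equation}
\end{lemma}
\begin{proof}
In this proof norms are those of $L^r(\Prob)$, and constants may depend on $K$ and $\nu$. The maps $F^i$ and $L$ are built from smooth periodic functions and their expectations, with denominators at least $m$. So for $F=F^i$, and for each of its $\theta$-derivatives,
\begin{gather*}
|F|\leq C,\qquad |DF[p]|\leq C(|p|+\E|p|),\\
\|DF(q)[p]-DF(q')[p]\|_2\leq C\min\{\|q-q'\|_4\|p\|_4,\ \|q-q'\|_2\|p\|_\infty\}.
\end{gather*}
By the Diophantine condition the same bounds hold for $P^i$. Similarly, $L$ and its $\theta$-derivatives satisfy $|L[p]|\leq C\E|p|$ and $\|L(q)[p]-L(q')[p]\|_2\leq C\|q-q'\|_2\|p\|_2$. In particular the drift in \eqref{e:S2} has linear growth and is Lipschitz on bounded sets of $L^2$. So \eqref{e:S2} has a unique solution.

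Let $\tilde p=p-P(\theta(t),q)$. The term of order $\omega$ in \eqref{e:S1q} cancels, and we are left with
\begin{equation}\label{e:std}
\dd q=(\tilde p+P)\dd t,\qquad \dd\tilde p=(L-DP-\mathrm{Id})[\tilde p+P]\dd t+\sqrt{2\s}\dd B,\qquad \tilde p(0)=p_0 .
\end{equation}
Hence $(q,\tilde p)$ is bounded in $C^{1/2}([0,T];L^4)$, uniformly in $\omega$.

Freeze $(q,\tilde p)$ in the drift of \eqref{e:std} on the intervals $I$ of a fine partition. By the bounds above, the error is small in $L^2$, uniformly in $\omega$. The frozen drift is a smooth $L^2$-valued function of $\theta$, and $\int_Ie^{2\pi ik\cdot\theta(t)}\dd t\to0$ for $k\neq0$. So $(q,\tilde p)$ solves the integrated form of the $\theta$-average of \eqref{e:std}, up to an error that tends to zero in $C([0,T];L^2)$.

By \eqref{e:flip}, the averages of $P$, $DP$ and $L[P]$ vanish, and so does that of $DP^i[P^l]$ for $i\neq l$. Thus the averaged system is \eqref{e:S2}, and Gr\"onwall's lemma concludes the proof.
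\end{proof}

\subsection*{The trap}
We now study \eqref{e:S2}. From here on, constants do not depend on $K$. Let
\[
\mathsf s(t)=\E\min\{|X_t|^2,1\},\qquad \mathsf D=\operatorname{diag}(d-1,1,\dots,1).
\]

\begin{lemma}\label{l:force}
Along the solution of \eqref{e:S2} we have $K^{-2}\sum_iQ^i_X=K^2Q(t,X)$, where $|Q|\leq C$ and
\[
|Q(t,x)+\kappa(t)\mathsf Dx|\leq C\big(|x|^2+\mathsf s(t)+K^{-2}\big)|x|,\qquad x\in\R^d .
\]
The function $\kappa$ is smooth and positive on $[0,T]$, and does not depend on $K$.
\end{lemma}
\begin{proof}
Consider the components of $F^i$ indexed by $X$ and by the two beams with $i(\alpha)=i$. They depend on $\theta$ only through $\theta_i$, and on $q$ only through these same three components. The corresponding components of $P^i$ are their mean-zero primitives in $\theta_i$. So these components of $P^i$ and $Q^i$ do not involve $\nu$, and they obey bounds independent of $K$.

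\emph{The beams are almost free.} Let $l=i(\alpha)\neq i$. Then $P^i_\alpha=H(\theta_i,\theta_l+\eta_\alpha)$, where the function $H$ depends on $q$ only through the laws of the three components above. By \eqref{e:parity}, $H$ has mean zero in its second argument. We have
\[
DP^i_\alpha[P^i]=(H\p_2H+\delta H)(\theta_i,\theta_l+\eta_\alpha),
\]
where $\delta H$ comes from varying those laws in a direction that does not depend on $\theta_l$. Both terms have mean zero in $\theta_l$, so $Q^i_\alpha=0$. Also $\ave L_\alpha=0$ by \eqref{e:parity}. Thus the only force on $\eta_\alpha$, apart from friction and noise, is $K^{-2}Q^{i(\alpha)}_\alpha$. It follows that
\[
|\eta_\alpha-\eta_\alpha^0|\leq CK^{-2},
\]
where $\eta^0_\alpha$ solves the equation without this force. The processes $\eta_\alpha^0$ are centered Gaussian and have a common law. Hence $\gamma_k(t)=\E\cos2\pi k\eta^0_\alpha(t)$ is smooth and positive.

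\emph{The force on the core.} Let $\tilde J^i,\tilde w^i$ be the mean-zero primitives of $J^i,w^i$ in $\theta_i$. Then $Q^i_X$ is the value at $X$ of the field
\begin{equation}\label{e:Qi}
-\Big\langle(\tilde w^i\cdot\n)\tilde w^i+\Big(\frac{\delta J}{\varrho+m}-\frac{\tilde J^i\,\delta\varrho}{(\varrho+m)^2}\Big)_\psi\Big\rangle,
\end{equation}
where
\[
\delta\varrho=\E[\n_x\Sigma(z,X)\cdot\tilde w^i(X)],\qquad \delta J=\sum_{i(\alpha)=i}e_a\E[\chi(z_{a'},\theta_i+\eta_\alpha)P^i_\alpha].
\]
We define $Q$ as $1/N$ times the sum over $i$ of these fields. Each term in \eqref{e:Qi} is smooth, bounded and odd in $x$.

The function $\Sigma$ is even in $x$ and $\tilde w^i$ is odd. So $\varrho-\varrho_*$ and $\delta\varrho$ are $O(\mathsf s)$. Next let $i(\alpha)=i$. The component $J^i_{a'}$ is an odd function of $z_a$. If $\varrho$ is replaced by $\varrho_*$, then $w^i_{a'}$ becomes odd in $x_a$, and $[w^i]_{a'}$ vanishes. Hence $P^i_\alpha$ and $\delta J$ are $O(\mathsf s)$ too.

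We may therefore drop the second term of \eqref{e:Qi}, and replace $\varrho,\eta_\alpha$ by $\varrho_*,\eta_\alpha^0$ in the first. The error is an odd field with $C^1$-norm $O(\mathsf s+K^{-2})$. So it is bounded by $C(\mathsf s+K^{-2})|x|$.

By parity in each coordinate,
\[
\Big(\frac{\sin2\pi kz_{a'}}{\varrho_*+m}\Big)_\psi(x)=\lambda_kx_{a'}+O(|x|^3),\qquad \lambda_k=-\int\frac{\p_1\psi(z)\sin2\pi kz_1}{\varrho_*(z)+m}\dd z ,
\]
uniformly in $k$. After the replacements we thus have
\[
\tilde w^i=A\,(x_{a'}e_a+x_ae_{a'})+O(|x|^3),\qquad A=-\sum_{k\geq1\text{ odd}}\frac{\varphi_k\gamma_k(t)\lambda_k}{\pi k}\cos2\pi k\theta_i .
\]
Consequently $\ave{(\tilde w^i\cdot\n)\tilde w^i}=\kappa(t)(x_ae_a+x_{a'}e_{a'})+O(|x|^3)$, with $\kappa=\ave{A^2}$. Summing over the planes produces the matrix $\mathsf D$.

Finally, $-\p_1\psi(z)\sin2\pi z_1\geq0$ by monotonicity. This function is not identically zero, because $\psi$ is permutation invariant and, by \eqref{e:disjoint}, not constant. Its integral is $2\pi\varphi_1$. So $\varphi_1>0$ and $\lambda_1>0$, and hence $\kappa>0$.
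\end{proof}

\begin{lemma}\label{l:K}
For large $K$ we have $\mathsf s(t)\leq CK^{-2}$ on $[0,T]$.
\end{lemma}
\begin{proof}
Let $\mathsf v(t)=\E|V_t|$, so that $\|b^0\|_\infty\leq C\mathsf v$. The core velocity obeys
\[
\dd V=(K^2Q(t,X)+b^0(X)-V)\dd t+\sqrt{2\s}\dd B.
\]
We work on the maximal interval $[0,t_*]\subset[0,T]$ on which $\mathsf s\leq1/K$ and $\mathsf v\leq K^{1/4}$. There $\|V_t\|_{L^2(\Prob)}\leq CK^2$. Let $\varsigma$ be the first time at which $|X|^2\geq1/K$, and put
\[
\mathsf e=1+|V|^2+K^2\kappa(t)X\cdot\mathsf DX .
\]
Before time $\varsigma$, Lemma~\ref{l:force} gives $K^2|Q+\kappa\mathsf DX|\leq CK|X|$. So the drift of $\mathsf e$ is at most $C(\mathsf e+\mathsf v^2)$, and its quadratic variation grows at a rate at most $C\mathsf e$. Since $\E\,\mathsf e(0)^8\leq C$, It\^o's formula and Gr\"onwall's lemma give
\[
\E\,\mathsf e(t\wedge\varsigma)^8\leq Cy(t),\qquad y(t):=1+\int_0^t\mathsf v^{16}\dd s\leq CK^4 .
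\]
At time $\varsigma$ we have $\mathsf e\geq cK$, so $\Prob(\varsigma\leq t)\leq CK^{-4}$. Splitting the expectations according to this event, we get
\[
\mathsf v\leq Cy^{1/16}+CK^2\,\Prob(\varsigma\leq t)^{1/2}\leq Cy^{1/16},\qquad \mathsf s\leq CK^{-2}y^{1/8}+CK^{-4}.
\]
Thus $\dot y\leq Cy$, and so $y\leq C$, $\mathsf v\leq C$ and $\mathsf s\leq CK^{-2}$ on $[0,t_*]$. For large $K$, continuity forces $t_*=T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:trap}]
Normalize $f^W$ to mass one, and denote its density by $\rho$. Let $(X,V)$ now be a particle drawn from the whole flock. We give it a label $S$, fixed at time zero. For the images of the core under $x\mapsto\pm x$ we put $S=1$. For the other two images we put $S=-1$, and for all remaining particles $S=0$. Thus $\E S=0$. On $L^2(\Prob)$ define
\[
\Pi_tU=\int\psi(X_t-z)\frac{\E[U\psi(z-X_t)]}{\rho_\psi(t,z)}\dd z .
\]
This operator is self-adjoint, and $\E[U\Pi_tU]=\int(\E[U\psi(z-X_t)])^2/\rho_\psi\dd z$. So $0\leq\Pi_t\leq1$.

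Let $W$, then $\omega$, then $K$ tend to infinity. By Lemmas \ref{l:W}, \ref{l:omega} and \ref{l:K}, uniformly for $t\leq T$,
\[
\E S^2\to\frac1{1+m},\qquad \rho_\psi\to\frac{\varrho_*+m}{1+m},\qquad \E[S\psi(z-X_t)]\to\frac{\psi(z)-\psi(z-h)}{2(1+m)} .
\]
By \eqref{e:disjoint}, the last limit has modulus $\varrho_*/(1+m)$. Hence
\[
\E[S(1-\Pi_t)S]\to\frac1{1+m}\int\frac{m\varrho_*}{\varrho_*+m}\dd z<m .
\]
We now fix $K,\omega,W$ so that $\E S^2\geq1-m$ and $\|(1-\Pi_t)S\|_2^2\leq m$ for all $t\leq T$.

It remains to restore the $n$-th coordinate. Let $x_n$ be initially uniform, and let the $n$-th velocity be $U_0=\Lambda S+\zeta$. Here $\Lambda$ is large, $\zeta$ is a standard Gaussian, and $x_n,\zeta$ are independent of each other and of the rest. The resulting datum has zero momentum and satisfies the hypotheses of Theorem~\ref{t:all}(i). Its density is bounded uniformly in $\Lambda$. So
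\[
\cH(0)\leq\tfrac12\Lambda^2+O(1)\qquad\text{as }\Lambda\to\infty .
\]
By uniqueness, the solution does not depend on $x_n$. Its marginal in the first $d$ positions and velocities then solves \eqref{e:FPA} with kernel $\psi$. So this marginal is the solution just fixed, whatever the value of $\Lambda$. The last velocity satisfies
\[
\dd U=-(1-\Pi_t)U\dd t+\sqrt{2\s}\dd B_n .
\]
Therefore $\|U_t\|_2\leq\Lambda+O(1)$, and
\[
\ddt\E[US]=-\E[U(1-\Pi_t)S]\geq-\sqrt m\,\|U_t\|_2 .
\]
It follows that $\|U_T\|_2\geq\E[U_TS]\geq(1-m-T\sqrt m)\Lambda-O(1)$. The variational formula with $g=(1-m)v_n^2/2\s$ gives $\cH(T)\geq\frac{1-m}2\E U_T^2+\frac\s2\log m$. For small $m$ we conclude that
\[
\liminf_{\Lambda\to\infty}\frac{\cH(T)}{\cH(0)}\geq(1-m)(1-m-T\sqrt m)^2 .
\]
This exceeds $1-\e$ if $m$ was chosen small enough.
\end{proof}

\section{Appendix: Global well-posedness}

We rely on \cite[Theorem 6.1]{S-hypo}. It states that for $f_0\in H^k_s$ with $(\rho_0)_\phi>0$ there is a unique local classical solution, and that a classical solution on $[0,T)$ extends beyond $T$ if $\inf_{[0,T)\times\T^n}\rho_\phi>0$. We obtain this lower bound from exponential integrability of a logarithmic gradient, an idea used for linear diffusions in \cite{BRS}.

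\begin{proof}[Proof of Theorem~\ref{t:all}(i)]
Suppose that the maximal time of existence $T$ is finite. Constants in this proof may depend on $T,\s,f_0$, but not on the exponent $p\geq2$. Norms are those of $L^p(\Prob)$.

For $t<T$ all moments of $V_t$ are finite, because $b$ is locally bounded. By Jensen's inequality,
\[
\E|b(X)|^p\leq\int\rho_\phi|\uF|^p\dd z\leq\E|V|^p .
\]
Hence $\E[|V|^{p-2}V\cdot(b(X)-V)]\leq0$, and It\^o's formula gives $\ddt\|V\|_p^2\leq2\s(p+n-2)$. The assumption on the tails means that $\|V_0\|_p\leq C\sqrt p$. So $\|V_t\|_p\leq C\sqrt p$ for all $t<T$.

By \eqref{e:gradpt} with $w=0$ and Jensen's inequality, we also have $\|\n b(t,X_t)\|_p\leq C\sqrt p$. Consider \eqref{e:ibp} with a final time $t\in[T/2,T)$. The Burkholder-Davis-Gundy inequality holds with a constant of order $\sqrt p$, so $\|\cM_e\|_p\leq Cp$. Taking $g=\phi(z-\cdot)$ and using H\"older's inequality, we get
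\[
|\n\rho_\phi(t,z)|\leq Cp\,\|\phi(z-X_t)\|_{p/(p-1)}\leq Cp\,\rho_\phi(t,z)\Big(\frac{\|\phi\|_\infty}{\rho_\phi(t,z)}\Big)^{1/p}.
\]
Choose $p=\ell(z):=2+\log(\|\phi\|_\infty/\rho_\phi(t,z))$. Then $|\n\ell|\leq C\ell$. At some point we have $\rho_\phi\geq1$, so $\ell\leq C$ everywhere. Thus $\rho_\phi\geq c>0$ on $[T/2,T)\times\T^n$. The solution therefore extends beyond $T$, which is a contradiction.
\end{proof}

\end{document}
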